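\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{qn}[thm]{Question}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\tails{tails}
\DeclareMathOperator\grmod{grmod}

\newcommand\kk{\Bbbk}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\bS{\mathbb S}
\newcommand\cR{\mathcal R}
\newcommand\cN{\mathcal N}
\newcommand\Db{\mathrm{D}^b}

\begin{document}

\title[The Bondal--Orlov Theorem and regular algebras]{The Bondal--Orlov Theorem fails for Artin--Schelter regular algebras}
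\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bondal and Orlov, a smooth Fano variety is determined by its
derived category, and every autoequivalence of that category is standard.
We show that neither statement holds for the noncommutative projective schemes
of noetherian Artin--Schelter regular algebras. In each global dimension $d\geq 4$
we give arbitrarily many connected graded regular domains, with weighted
generators, whose projective schemes are derived equivalent and pairwise
nonisomorphic. We construct nonstandard autoequivalences for the four-dimensional
Sklyanin algebras. We also prove that the derived category does determine the
function division ring.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero.
Algebras, categories, and functors are $\kk$-linear, and modules are right modules.
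For a noetherian, locally finite graded algebra $A$, write $\grmod A$ for the category of finitely
generated graded modules and
\[ \pi:\grmod A\longrightarrow \tails A \]
for the quotient by the finite-dimensional modules. Following Artin and Zhang
\cite{AZ}, one regards $\tails A$ as the category of coherent sheaves on a
noncommutative projective scheme.

A basic problem is to decide how much of a space can be recovered from its derived
category. An autoequivalence of the derived category of an abelian category
$\mathcal C$ is {\sf standard} if it is a shift of a functor induced by an
autoequivalence of $\mathcal C$. For Fano varieties the problem has a complete answer.

\begin{thm}[Bondal--Orlov {\cite[Theorems 2.5 and 3.1]{BO}}]
Let $X$ and $Y$ be smooth projective varieties, and suppose that $\omega_X$ or
$\omega_X^{-1}$ is ample. If $\Db(\operatorname{coh}X)\simeq\Db(\operatorname{coh}Y)$,
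then $X\cong Y$. Every autoequivalence of $\Db(\operatorname{coh}X)$ is standard.
\end{thm}

The main noncommutative examples of Fano varieties come from regular algebras.
A connected graded algebra $A$ of finite Gelfand--Kirillov dimension is
{\sf Artin--Schelter (AS) regular of dimension $d$} if its global dimension is $d$
and $\RHom_A(\kk,A)\cong\kk(\ell)[-d]$ for some integer $\ell$. As in \cite{MM,Mi},
generators of any positive degree are allowed, so the deformed weighted projective
spaces of \cite{AKO} are included. A {\sf quantum polynomial algebra} is a noetherian
AS regular domain of dimension $d$ with Hilbert series $(1-t)^{-d}$.
Minamoto and Mori \cite{MM} showed that $\tails A$ is derived equivalent to a
finite-dimensional Fano algebra when $A$ is noetherian and AS regular. This leads to
the noncommutative Bondal--Orlov problem.

\begin{qn}\label{q.main}
Let $A$ and $B$ be noetherian AS regular algebras.
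\begin{enumerate}
\item Does $\Db(\tails A)\simeq\Db(\tails B)$ imply $\tails A\simeq\tails B$?
\item If $A$ is a quantum polynomial algebra, is every autoequivalence of
$\Db(\tails A)$ standard?
\end{enumerate}
\end{qn}

The extra hypothesis in (2) is needed because the stacky point of $\PP(1,1,2)$
already supports spherical objects. Reconstruction is known for homogeneous
noncommutative curves of genus zero; see \cite[Theorem 4.3]{Ny}. An affirmative answer
to (1) for all noetherian AS regular algebras is stated by Mizuno
\cite[Section 1]{Mi}, as a corollary of a general reconstruction theorem.

In this paper we answer both parts of Question \ref{q.main} in the negative, using
the following algebras:
\begin{itemize}
\item the {\sf weighted down-up extensions}
\[ A_p=\kk[z,w_1,\dots,w_r]\langle x,y\rangle/\bigl(xy-pyx-(1-p)z\bigr),\qquad p\neq 0,1,\]
where $z,w_1,\dots,w_r$ are central of degree $n$, $\deg x=1$, and $\deg y=n-1$;

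\item the {\sf four-dimensional Sklyanin algebras}, generated in degree one by
$x_0,\dots,x_3$ with relations
\[ x_0x_i-x_ix_0=\alpha_i(x_jx_k+x_kx_j),\qquad x_0x_i+x_ix_0=x_jx_k-x_kx_j,\]
where $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$, the $\alpha_i$ lie in
$\kk\setminus\{0,\pm1\}$, and $\alpha_1+\alpha_2+\alpha_3+\alpha_1\alpha_2\alpha_3=0$;

\item the {\sf homogenized enveloping algebra of $\mathfrak{sl}_2$}, generated in
degree one by $e,f,h$ and a central element $z$, with relations
\[ [e,f]=hz,\qquad [h,e]=2ez,\qquad [h,f]=-2fz.\]
\end{itemize}
The algebra $A_p$ is a graded Ore extension of $\kk[z,w_1,\dots,w_r,y]$, so it is a
noetherian AS regular domain of dimension $r+3$. The others are quantum polynomial
algebras of dimension four by \cite{SS} and \cite{LS}.

\begin{thm}[Theorems \ref{thm.derived} and \ref{thm.distinct}]\label{thm.A}
Let $n\geq3$ and $r\geq1$, and let $\zeta$ be a primitive $n$th root of unity.
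As $p$ runs over the $n$ solutions of $p^n=\zeta$,
\begin{enumerate}
\item the categories $\Db(\tails A_p)$ are all equivalent, and
\item no two of the categories $\tails A_p$ are equivalent.
\end{enumerate}
\end{thm}

Thus reconstruction fails in every dimension $d\geq4$, and the number of derived
partners is unbounded in each such dimension. In particular, the corollary in
\cite{Mi} is false as stated. The algebras $A_p$ are not generated in degree one, and
we do not settle reconstruction under that additional hypothesis
(Question \ref{q.open}).

The equivalences in Theorem \ref{thm.A} are composites of tilts that reorder the linear
factors defining a generalized Weyl algebra. This device is familiar from Kleinian and
compound Du Val singularities. Our tilts are graded, quantized versions of the
reflection functors of Crawford-Boevey and Holland \cite{CBH} and of the mutations of
flags used by Iyama and Wemyss \cite{IW}; see also \cite{Ho}. The point here is that, at
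suitable roots of unity, several different orderings come from connected graded
regular algebras. We then tell these algebras apart by the local structure of
$\tails A_p$ along $x=y=0$.

For the second part of Question \ref{q.main}, we show that a noncommutative $\PP^3$ can
have points that are spherical in the sense of Seidel and Thomas \cite{ST}.

\begin{thm}[Theorems \ref{thm.sklyanin} and \ref{thm.sl2}]
The autoequivalence group of $\Db(\tails A)$ has a subgroup $\Gamma$ in which only the
identity is standard, where
\begin{enumerate}
\item $\Gamma$ is infinite cyclic if $A$ is a four-dimensional Sklyanin algebra, and
\item $\Gamma$ is free abelian of infinite rank if $A$ is the homogenized enveloping
algebra of $\mathfrak{sl}_2$.
\end{enumerate}
\end{thm}

A birational form of reconstruction does survive; compare Kawamata's theorem for
varieties \cite{Ka}. For a noetherian connected graded domain $A$, the
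{\sf function division ring} $Q_0(A)$ is the degree zero part of the ring obtained by
inverting all nonzero homogeneous elements.

\begin{thm}[Theorem \ref{thm.birational}]
Let $A$ and $B$ be noetherian AS regular domains of dimension at least two.
If $\Db(\tails A)\simeq\Db(\tails B)$, then $Q_0(A)\cong Q_0(B)$.
\end{thm}

We will use the following result several times.

\begin{thm}[Miyachi {\cite[Theorem 3.2]{Miy}}]\label{thm.miyachi}
Let $\mathcal S$ be a Serre subcategory of an abelian category $\mathcal C$. Then
$\Db(\mathcal C/\mathcal S)$ is the Verdier quotient of $\Db(\mathcal C)$ by the
complexes with cohomology in $\mathcal S$.
\end{thm}

\section{Weighted down-up extensions and related algebras}
\label{sec.tilt}

In this section we prove that the algebras of Theorem \ref{thm.A} have derived
equivalent projective schemes. We replace each of them by a subalgebra of one fixed
matrix ring, and then connect these subalgebras by tilting modules.

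Here and in Section \ref{sec.simple}, fix $n$, $r$, and $\zeta$ as in Theorem
\ref{thm.A}, and put $\cR=\{p\in\kk: p^n=\zeta\}$. Every element of $\cR$ has order $n^2$.
Fix $q\in\cR$, so that $\cR=\{q\zeta^k: 0\leq k<n\}$.

Let $p\in\cR$ and set $t=z-yx\in A_p$. The defining relation gives
\[ yx=z-t,\qquad xy=z-pt,\qquad xt=ptx,\qquad ty=pyt.\]
Let $D=\kk[z,t,w_1,\dots,w_r]$ be a polynomial ring, and let $\tau_p$ be the
automorphism of $D$ that multiplies $t$ by $p$ and fixes the other variables. The
relations above show that $A_p$ is spanned by the subspaces $Dx^m$ for $m\geq0$ and $Dy^m$
for $m>0$. Hence $y\mapsto(z-t)x^{-1}$ embeds $A_p$ in the skew Laurent ring
$D[x^{\pm1};\tau_p]$, and
\begin{equation}\label{eq.gwa}
A_p=\bigoplus_{m\in\ZZ}D\prod_{m<l\leq0}(z-p^lt)\;x^m .
\end{equation}
An empty product is $1$. In particular, the elements
\begin{equation}\label{eq.central}
x^{n^2}\qquad\text{and}\qquad y^{n^2}=(z^{n^2}-t^{n^2})\,x^{-n^2}
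\end{equation}
are central in $A_p$.

The automorphism $\sigma=\tau_p^n$ multiplies $t$ by $\zeta$, so it does not depend on
$p$. Let
\[ T=D[X^{\pm1};\sigma],\]
graded by giving $X$ and all the variables of $D$ degree one. For $l\in\ZZ$ put
$f_l=z-q^lt$, and for a finite set $E\subset\ZZ$ put $f_E=\prod_{l\in E}f_l$. Note that
$\sigma(f_l)=f_{l+n}$.

A {\sf cut} is a subset of $\ZZ$ that is bounded above and whose complement is bounded
below. For cuts $I$ and $J$, define a graded subspace of $T$ by
\begin{equation}\label{eq.L}
L(J,I)=\bigoplus_{e\in\ZZ}D\,f_{J\setminus(I+en)}\,X^e
      =\bigoplus_{e\in\ZZ}X^e\,D\,f_{(J-en)\setminus I}.
\end{equation}
The inclusion $K\setminus I\subseteq(K\setminus J)\cup(J\setminus I)$, applied to
translates of cuts, gives $L(K,J)L(J,I)\subseteq L(K,I)$. We also have
\begin{equation}\label{eq.shift}
L(J+n,I)=X\,L(J,I)\qquad\text{and}\qquad L(J,I+n)=L(J,I)\,X^{-1}.
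\end{equation}

Let $W$ be the extended affine symmetric group, that is, the group of bijections
$g:\ZZ\to\ZZ$ with $g(l+n)=g(l)+n$. It is generated by the translation
$\rho(l)=l+1$ together with $s_1,\dots,s_n$, where $s_i$ interchanges $i+en$ and $i+1+en$ for every
$e$. Each $g\in W$ determines a chain of cuts $I_j=g(\ZZ_{\leq j})$ with
$I_{j+n}=I_j+n$, and hence a graded algebra
\[ \Lambda_g=\bigl(L(I_j,I_i)\bigr)_{1\leq j,i\leq n}\subseteq M_n(T).\]
Its $(j,i)$ entry is
\begin{equation}\label{eq.entry}
L(I_j,I_i)=\bigoplus_{e\in\ZZ}D\prod_{i+en<l\leq j}f_{g(l)}\;X^e .
\end{equation}

\begin{lemma}\label{lem.finite}
Let $Z\subseteq T$ be the connected graded subalgebra generated by
\[ z,\quad t^n,\quad w_1,\dots,w_r,\quad X^n,\quad Y=(z^{n^2}-t^{n^2})X^{-n}.\]
For every $g\in W$, the scalar matrices over $Z$ form a central subalgebra of
$\Lambda_g$, and $\Lambda_g$ is a finite $Z$-module.
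\end{lemma}

\begin{proof}
The listed elements are central in $T$ because $\sigma$ has order $n$. Since $g$
permutes the residue classes modulo $n^2$, the product of the $f_{g(l)}$ over any $n^2$
consecutive integers $l$ is $z^{n^2}-t^{n^2}$. So $Z\subseteq L(I_j,I_j)$ by
\eqref{eq.entry}. Now let $1\leq i,j\leq n$. In \eqref{eq.entry}, multiplication by
$X^n$ carries summand $e$ onto summand $e+n$ when $e\geq1$, and multiplication by $Y$
carries summand $e$ onto summand $e-n$ when $e\leq-1$. Each summand is finite over
$\kk[z,t^n,w_1,\dots,w_r]$, and the lemma follows.
\end{proof}

In particular, $\Lambda_g$ is noetherian and locally finite. The next lemma identifies
certain $\Lambda_g$ with quasi-Veronese algebras in the sense of Mori \cite{Mo}.

\begin{lemma}\label{lem.veronese}
For each $p\in\cR$ there exists $g\in W$ with $\tails A_p\simeq\tails\Lambda_g$.
\end{lemma}

\begin{proof}
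Write $p=q\zeta^k$ and define $g(l)=l+kn\bar l$, where $\bar l\in\{0,\dots,n-1\}$ is the
residue of $l$ modulo $n$. This map translates each residue class within itself, so
$g\in W$. Moreover $q^{g(l)}=q^l\zeta^{kl}=p^l$, and so $f_{g(l)}=z-p^lt$ for all $l$.

Let $V$ be the graded matrix algebra whose degree $m$ part is
$\bigl((A_p)_{nm+i-j}\bigr)_{1\leq j,i\leq n}$. Send a graded $A_p$-module $N$ to the
$V$-module whose degree $m$ part is the row $(N_{nm+1},\dots,N_{nm+n})$. This is an
equivalence $\grmod A_p\simeq\grmod V$ that preserves vector space dimension. Hence
$\tails A_p\simeq\tails V$.

Identify $T$ with a subring of $D[x^{\pm1};\tau_p]$ by $X=x^n$, and conjugate $V$ by the
diagonal matrix with entries $x,x^2,\dots,x^n$. An element $a$ in position $(j,i)$ becomes
$x^jax^{-i}$. By \eqref{eq.gwa}, the $(j,i)$ entry of $V$ becomes
\[ \bigoplus_{e\in\ZZ}D\prod_{i+en<l\leq j}(z-p^lt)\;X^e .\]
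This is \eqref{eq.entry}, and the gradings agree. Thus $V\cong\Lambda_g$.
\end{proof}

All of the tilting theory we need comes from the following two exact sequences.

\begin{lemma}\label{lem.exchange}
Let $I$ and $J$ be cuts and let $a,b$ be distinct integers not in $I$. Write
$I^a=I\cup\{a\}$, $I^b=I\cup\{b\}$, and $I^{ab}=I\cup\{a,b\}$.
\begin{enumerate}
\item If every translate $J+en$ that contains $b$ also contains $a$, then
\[ 0\to L(I^a,J)\to L(I,J)\oplus L(I^{ab},J)\to L(I^b,J)\to0 \]
is exact, where the maps are $u\mapsto(u,f_bu)$ and $(u,v)\mapsto f_bu-v$.
\item If every translate $J+en$ that contains $a$ also contains $b$, then
\[ 0\to L(J,I^b)\to L(J,I)\oplus L(J,I^{ab})\to L(J,I^a)\to0 \]
is exact, where the maps are $u\mapsto(uf_b,-u)$ and $(u,v)\mapsto u+vf_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use the first description in \eqref{eq.L} and consider the coefficients of $X^e$. Put
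$J'=J+en$. Let $\alpha=f_a$ if $a\notin J'$ and $\alpha=1$ otherwise, and define $\beta$
from $b$ in the same way. After cancelling the common factor $f_{I\setminus J'}$, the
sequence becomes
\[ 0\to D\alpha\to D\oplus D\alpha\beta\to D\beta\to0.\]
By hypothesis, either $\beta=f_b$ or $\alpha=\beta=1$. In both cases
$Df_b+D\alpha\beta=D\beta$, and $f_bu\in D\alpha\beta$ if and only if $u\in D\alpha$. This
is exactness.

(2) Use the second description in \eqref{eq.L} and put $J'=J-en$. This time let
$\alpha=f_a$ if $a\in J'$ and $\alpha=1$ otherwise, and similarly for $\beta$. After
cancelling $f_{J'\setminus I^{ab}}$, the sequence becomes
\[ 0\to D\alpha\to D\alpha\beta\oplus D\to D\beta\to0.\]
Again either $\beta=f_b$ or $\alpha=\beta=1$, and the same two observations give
exactness.
\end{proof}

Recall that a $\Lambda$-module $M$ is {\sf tilting} if it has a finite resolution by
finitely generated projectives, $\Ext^i_\Lambda(M,M)=0$ for $i>0$, and $\Lambda$ has a
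finite coresolution by summands of finite sums of copies of $M$. In that case, with
$\Lambda'=\End_\Lambda(M)$, the adjoint functors
\begin{equation}\label{eq.functors}
-\otimes^{\mathbf L}_{\Lambda'}M\qquad\text{and}\qquad\RHom_\Lambda(M,-)
\end{equation}
are inverse equivalences between the bounded derived categories of all modules
\cite{CPS,Ri}.

\begin{proposition}\label{prop.tilt}
For all $g,g'\in W$ we have $\Db(\tails\Lambda_g)\simeq\Db(\tails\Lambda_{g'})$.
\end{proposition}

\begin{proof}
We may assume that $g'=g\rho$ or that $g'=gs_i$ with $1\leq i\leq n$. Write
$\Lambda=\Lambda_g$ and $\Lambda'=\Lambda_{g'}$, with chains of cuts $(I_j)$ and $(I'_j)$.
For a cut $J$, the row
\[ P(J)=\bigl(L(J,I_1),\dots,L(J,I_n)\bigr)\]
is a graded $\Lambda$-module. By \eqref{eq.shift}, for every $j\in\ZZ$ the module $P(I_j)$
is isomorphic to a shifted row of $\Lambda$. So it is projective, and
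\begin{equation}\label{eq.yoneda}
\Hom_\Lambda(P(I_j),P(J))=L(J,I_j),
\end{equation}
acting by left multiplication. Consider the graded $(\Lambda',\Lambda)$-bimodule
\[ M=\bigl(L(I'_j,I_l)\bigr)_{1\leq j,l\leq n}=\bigoplus_{j=1}^nP(I'_j).\]
We claim that $M_\Lambda$ is tilting with endomorphism ring $\Lambda'$, and that $M$ has a
finite resolution by finitely generated projective left $\Lambda'$-modules.

If $g'=g\rho$, then $I'_j=I_{j+1}$. By \eqref{eq.shift} and \eqref{eq.yoneda}, $M$ is a
progenerator on both sides, and the claim holds.

Suppose that $g'=gs_i$. Then $I'_j=I_j$ unless $j\equiv i\pmod n$. Put $I=I_{i-1}$,
$a=g(i)$, and $b=g(i+1)$, so that
\[ I=I'_{i-1},\qquad I^a=I_i,\qquad I^b=I'_i,\qquad I^{ab}=I_{i+1}=I'_{i+1}.\]
Both chains are stable under translation by $n$. The integer $a$ enters the first chain
before $b$, and enters the second after $b$. Hence Lemma \ref{lem.exchange}(1) applies to
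every $J=I_j$, and Lemma \ref{lem.exchange}(2) applies to every $J=I'_j$.

Part (1) gives an exact sequence of $\Lambda$-modules
\begin{equation}\label{eq.res}
0\to P(I_i)\to P(I_{i-1})\oplus P(I_{i+1})\to P(I'_i)\to0.
\end{equation}
It is a projective resolution of the $i$th row of $M$, and the other rows are
projective. It is also a coresolution of the $i$th row of $\Lambda$ by summands of $M$,
and the other rows of $\Lambda$ are rows of $M$. Now apply $\Hom_\Lambda(-,P(I'_j))$ to the
first map in \eqref{eq.res}. By \eqref{eq.yoneda} we obtain the second map in Lemma
\ref{lem.exchange}(2). Therefore
\[ \Hom_\Lambda(P(I'_i),P(I'_j))=L(I'_j,I'_i)\qquad\text{and}\qquad
\Ext^1_\Lambda(P(I'_i),P(I'_j))=0,\]
where the homomorphisms again act by left multiplication. Together with \eqref{eq.yoneda}, this
shows that $M$ is tilting and that $\End_\Lambda(M)=\Lambda'$. Finally, part (2) is a
projective resolution of the $i$th column of $M$ over $\Lambda'$, and the other columns of $M$
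are columns of $\Lambda'$. This proves the claim.

Since $M$ is a graded bimodule, the functors \eqref{eq.functors} have graded versions.
Their unit and counit become isomorphisms when the grading is forgotten, so they are
isomorphisms. The algebra $Z$ acts centrally on $M$, and by Lemma \ref{lem.finite} a module over
$\Lambda$ or $\Lambda'$ is finitely generated exactly when it is finitely generated over $Z$.
The finite projective resolutions of $M$ now show that both functors preserve the bounded
complexes with finitely generated cohomology, and also those with finite-dimensional
cohomology. Theorem \ref{thm.miyachi} completes the proof.
\end{proof}

Combining Lemma \ref{lem.veronese} and Proposition \ref{prop.tilt} gives the first half
of Theorem \ref{thm.A}.

\begin{theorem}\label{thm.derived}
For all $p,p'\in\cR$ we have $\Db(\tails A_p)\simeq\Db(\tails A_{p'})$.
\end{theorem}

\section{Ext computations}
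\label{sec.simple}

In this section we recover $p$ from the abelian category $\tails A_p$. We first
characterize the simple objects supported on $x=y=0$ by the dimensions of their Ext
groups. We then read off $p$ from the category that they generate.

Let $A=A_p$ with $p\in\cR$. A simple object of $\tails A$ can be written as $S=\pi N$, where
$N$ has no nonzero finite-dimensional submodule and every nonzero graded submodule of $N$
has finite codimension. We always choose $N$ in this way.

\begin{lemma}\label{lem.schur}
Let $S=\pi N$ and $S'=\pi N'$ be simple, and let $c,c'$ be homogeneous central elements
of $A$.
\begin{enumerate}
\item Either $Nc=0$, or $c$ acts injectively on $N$ and bijectively in large degrees.
\item If $\deg c=\deg c'$ and $Nc\neq0$, then $N(c'-\lambda c)=0$ for some $\lambda\in\kk$.
\item If $Nc=0$ and $N'c\neq0$, then $\Ext^i(S,S')=\Ext^i(S',S)=0$ for all $i$.
\item If $x^{n^2}$, $y^{n^2}$, and $z$ annihilate $N$, then so do $x$ and $y$.
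\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the kernel of $c$ is nonzero, then it has finite codimension. In that case $Nc$ is a
finite-dimensional submodule, so it is zero. Otherwise $Nc$ is nonzero and has finite
codimension.

(2) Choose a large $i$ with $N_i\neq0$, and let $\lambda$ be an eigenvalue of $c'c^{-1}$ on
$N_i$. Then $c'-\lambda c$ is not injective, and (1) applies.

(3) Multiplication by $c$ is a natural transformation from the identity of
$\Db(\tails A)$ to a degree shift. It is zero on $S$ and invertible on $S'$.

(4) The algebra $\kk\langle x,y\rangle/(xy-pyx,\,x^{n^2},\,y^{n^2})$ is finite-dimensional, so a power of
the ideal $\mathfrak a=Ax+Ay$ annihilates $N$. The submodule of elements killed by
$\mathfrak a$ is then nonzero, and hence has finite codimension. So
$N\mathfrak a=Nx+Ny$ is a finite-dimensional submodule, and it is zero.
\end{proof}

Let $\mathfrak p=(x,y,w_2,\dots,w_r)$, so that $A/\mathfrak p=\kk[w_1]$. The shifts of
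$\pi(A/\mathfrak p)$ give $n$ simple objects $S_i$, indexed by $i\in\ZZ/n$. Let $\cN_p$ be
the full subcategory of $\tails A$ consisting of the objects of finite length whose
composition factors are among the $S_i$.

Since $p\neq1$, the subalgebra $H$ of $A$ generated by $x$ and $y$ contains $z$, and
$A=H[w_1,\dots,w_r]$. Eliminating $z$ presents $H$ as the down-up algebra with relations
\begin{equation}\label{eq.downup}
x^2y-(1+p)xyx+pyx^2=0,\qquad xy^2-(1+p)yxy+py^2x=0.
\end{equation}
Consider the quiver with vertex set $\ZZ/n$, arrows $x_i:i\to i+1$ and $y_i:i+1\to i$, and
loops $u_2,\dots,u_r$ at each vertex. Paths are read from left to right. Let $B_p$ be its
path algebra modulo the relations of $H[u_2,\dots,u_r]$, imposed at every starting vertex.
These relations are homogeneous for path length, of length two or three.

\begin{lemma}\label{lem.local}
The category $\cN_p$ is equivalent to the category of finite-dimensional nilpotent
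$B_p$-modules. Moreover, if $S'$ is a simple object that is not one of the $S_i$, then
$\Ext^1(S_i,S')=\Ext^1(S',S_i)=0$.
\end{lemma}

\begin{proof}
The objects of $\cN_p$ are the $\pi N$ with $N$ finitely generated and killed by a power of
$\mathfrak p$. Such an $N$ is finite over $\kk[w_1]$, so it agrees with $N[w_1^{-1}]$ in
large degrees. Localization and truncation therefore identify $\cN_p$ with the category of
finitely generated graded $A[w_1^{-1}]$-modules killed by a power of $\mathfrak p$. We have
\[ A[w_1^{-1}]=H[u_2,\dots,u_r][w_1^{\pm1}],\qquad u_j=w_jw_1^{-1}.\]
As $w_1$ is a central unit of degree $n$, graded modules over this ring are the same as
$\ZZ/n$-graded $H[u_2,\dots,u_r]$-modules, that is, $B_p$-modules. This proves the first
statement.

Let $S'=\pi N'$ be simple. If the central elements $x^{n^2},y^{n^2},z,w_2,\dots,w_r$ all
annihilate $N'$, then $N'\mathfrak p=0$ by Lemma \ref{lem.schur}(4), and $S'$ is one of the
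$S_i$. Otherwise Lemma \ref{lem.schur}(3) applies.
\end{proof}

Call a simple object $S$ of $\tails A$ {\sf special} if
\[ \dim\Ext^1(S,S)<r\qquad\text{and}\qquad
\dim\Ext^1(S,S')\leq1\ \text{ for all simple }S'\not\cong S.\]

\begin{proposition}\label{prop.special}
A simple object is special if and only if, after a linear change of the variables
$w_1,\dots,w_r$, it is one of the $S_i$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.local}, the groups $\Ext^1(S_i,-)$ on simple objects are counted by the arrows
of the quiver of $B_p$. There are $r-1$ loops at each vertex. Since $n\geq3$, there is at
most one arrow from a vertex to any other vertex. So each $S_i$ is special.

Conversely, let $S=\pi N$ be special. Suppose first that $x$ and $y$ annihilate $N$. Then some
$w_j$ acts nontrivially, and by Lemma \ref{lem.schur}(2) we may change variables so that
$w_2,\dots,w_r$ annihilate $N$. Thus $S$ is one of the $S_i$.

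Now suppose that $x$ and $y$ do not both annihilate $N$. By Lemma \ref{lem.schur}, some
$u\in\{x^{n^2},y^{n^2},z\}$ acts injectively on $N$. We obtain a contradiction in each of two cases.

\emph{Case 1: some $v\in\{z,w_1,\dots,w_r\}$ acts injectively on $N$.}
Let $\epsilon$ be a central variable of degree zero with $\epsilon^2=0$. For
$c=(c_1,\dots,c_r)\in\kk^r$, let $N_c$ be the restriction of $N[\epsilon]$ along the
homomorphism $A\to A[\epsilon]$ that fixes $H$ and sends $w_j$ to $w_j+c_jv\epsilon$. Then $N_c$
is a self-extension of $N$, and $c\mapsto[\pi N_c]$ is a linear map $\kk^r\to\Ext^1(S,S)$.

Assume that $\pi N_c$ splits. Since $N_c$ has no nonzero finite-dimensional submodule, every
homogeneous central element that annihilates $N$ also annihilates $N_c$. Fix $j$. If
$Nw_j=0$, then $w_j$ acts on $N_c$ as $c_jv\epsilon$, so $c_j=0$. If $Nw_j\neq0$, put
$e=\deg u$. By Lemma \ref{lem.schur}(2), some element $w_j^e-\lambda u^n$ annihilates $N$.
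Because $u\in H$, it acts on $N_c$ as $ec_jw_j^{e-1}v\epsilon$, and again $c_j=0$. Hence
$\dim\Ext^1(S,S)\geq r$, and $S$ is not special.

\emph{Case 2: $z,w_1,\dots,w_r$ all annihilate $N$.}
Here $u$ is $x^{n^2}$ or $y^{n^2}$. Since $yx=z-t$, we have
\[ A[u^{-1}]=C[z,w_1,\dots,w_r],\]
where $C$ is $\kk[t][x^{\pm1};\tau_p]$ or $\kk[t][y^{\pm1};\tau_p^{-1}]$, respectively. The
module $\tilde N=N[u^{-1}]$ agrees with $N$ in large degrees. Write $w_0=z$. For
$c=(c_0,\dots,c_r)\in\kk^{r+1}$, make the $C$-module $\tilde N\oplus\tilde N(-n)$ into a graded
$A[u^{-1}]$-module by
\[ (m,m')\,w_j=(0,c_jm),\qquad 0\leq j\leq r.\]
Truncation gives an extension of $S$ by $S(-n)$ whose class is linear in $c$. If it splits,
then every $w_j$ acts as zero in large degrees, so $c=0$. Hence
$\dim\Ext^1(S,S(-n))\geq r+1\geq2$. Whether or not $S(-n)\cong S$, the object $S$ is not
special.
\end{proof}

\begin{lemma}\label{lem.param}
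Let $p,p'\in\cR$. If $\cN_p\simeq\cN_{p'}$, then $p'=p^{\pm1}$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ denote the arrow ideal. By Lemma \ref{lem.local}, the objects of $\cN_p$ of
Loewy length at most four form the category of finite-dimensional
$B_p/\mathfrak m^4$-modules. Thus $B_p/\mathfrak m^4$ and $B_{p'}/\mathfrak m^4$ are Morita
equivalent. Both are basic, so they are isomorphic. Passing to associated graded algebras
for the radical filtration, we obtain an isomorphism $\phi$ that preserves path length.

The map $\phi$ permutes the vertex idempotents, and so it preserves the span of the loops.
We factor out the loops on both sides. The permutation of the vertices is a symmetry of
the $n$-gon. Rotations are induced by automorphisms of $B_{p'}$. By \eqref{eq.downup},
interchanging $x$ and $y$ gives an isomorphism $B_{p'}\cong B_{1/p'}$ that induces a
reflection. After possibly replacing $p'$ by $1/p'$, we may therefore assume that $\phi$
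fixes every vertex. Since $n\geq3$, we then have $\phi(x_i)=\alpha_ix_i$ and
$\phi(y_i)=\beta_iy_i$ with $\alpha_i,\beta_i\in\kk^\times$. Put $c_i=\alpha_i\beta_i$.

Up to a scalar, the only relation among the paths of length three from $i$ to $i+1$ is
\[ x_ix_{i+1}y_{i+1}-(1+p)\,x_iy_ix_i+p\,y_{i-1}x_{i-1}x_i=0.\]
Applying $\phi$ and comparing with the same relation for $p'$ gives
\[ (1+p)c_i=(1+p')c_{i+1}\qquad\text{and}\qquad pc_{i-1}=p'c_{i+1}\]
for all $i$. Using the first equation twice, we get $(1+p)^2c_{i-1}=(1+p')^2c_{i+1}$.
Dividing by the second equation gives $p+1/p=p'+1/p'$, as required.
\end{proof}

\begin{theorem}\label{thm.distinct}
Let $p,p'\in\cR$. If $\tails A_p\simeq\tails A_{p'}$, then $p=p'$.
\end{theorem}

\begin{proof}
An equivalence sends $S_0$ to a special object. By Proposition \ref{prop.special}, after
composing with the equivalence induced by a linear change of the $w_j$, we may assume that
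the image of $S_0$ lies in $\cN_{p'}$. Join two simple objects by an edge when there is a
nonsplit extension between them. By Lemma \ref{lem.local}, the $S_i$ form a connected
component of this graph. Hence the equivalence restricts to $\cN_p\simeq\cN_{p'}$, and
$p'=p^{\pm1}$ by Lemma \ref{lem.param}. If $p'=p^{-1}$, then $\zeta=\zeta^{-1}$, which is
impossible for $n\geq3$.
\end{proof}

\begin{example}
Take $\kk=\mathbb C$, $n=3$, and $r=1$. Then $A_p$ is the four-dimensional regular algebra
with generators $x,y,w$ of degrees $1,2,3$, where $w$ is central and $x,y$ satisfy
\eqref{eq.downup}. The values
\[ p=e^{2\pi i/9},\quad e^{8\pi i/9},\quad e^{14\pi i/9}\]
give three derived equivalent noncommutative threefolds, no two of which are isomorphic
over $\mathbb C$. These parameters are Galois conjugate, so our convention that functors
are linear over the base field matters here.
\end{example}

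\begin{question}\label{q.open}
Does $\Db(\tails A)$ determine $\tails A$ among noetherian AS regular algebras generated in
degree one?
\end{question}

\section{Function division rings}
\label{sec.birational}

In this section we show that derived equivalent regular domains are birational. The
following facts are used here and in Section \ref{sec.spherical}. Let $A$ be a noetherian AS
regular algebra of dimension $d\geq2$, with $\ell$ as in the introduction.
\begin{itemize}
\item[(F1)] Ext groups in $\tails A$ are finite-dimensional. For $N\in\grmod A$ and
$i\gg0$, we have $\Hom(\pi A(-i),\pi N)=N_i$, and the higher Ext groups from $\pi A(-i)$ to $\pi N$
vanish \cite[Sections 3, 7, and 8]{AZ}.
\item[(F2)] The category $\Db(\tails A)$ has a Serre functor $\bS=\omega[d-1]$, where $\omega$
is an autoequivalence of $\tails A$ with $\omega(\pi A(i))\cong\pi A(i-\ell)$
\cite[Theorem A.4]{DV}.
\item[(F3)] The object $G=\bigoplus_{i=0}^{\ell-1}\pi A(-i)$ generates $\Db(\tails A)$ as a
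thick subcategory. It identifies $\Db(\tails A)$ with the bounded derived category of the
finite-dimensional algebra $\End(G)$, which has finite global dimension \cite[Section 4]{MM}.
\end{itemize}
When $A$ is a domain, call an object of $\Db(\tails A)$ {\sf small} if all of its
cohomology objects are represented by modules of rank zero.

\begin{theorem}\label{thm.birational}
Let $A$ and $B$ be noetherian AS regular domains of dimension at least two. Every
equivalence $\Db(\tails A)\simeq\Db(\tails B)$ preserves small objects. If such an
equivalence exists, then $Q_0(A)\cong Q_0(B)$.
\end{theorem}

\begin{proof}
The Hilbert series of $A$ is the reciprocal of an integer polynomial with constant term
$1$. Since $A$ has polynomial growth, the zeros of this polynomial are roots of unity. As
the coefficients of the series are nonnegative, no pole has larger order than the pole at
$1$. It follows that $\dim A_{\leq m}\sim cm^\gamma$ for some $c>0$ and $\gamma\geq1$.

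A finitely generated graded module of rank zero is a quotient of a finite sum of shifts of
modules $A/aA$ with $a$ nonzero and homogeneous. A module of positive rank contains a shift of $A$. Hence
$N\in\grmod A$ has rank zero if and only if $\dim N_{\leq m}=o(m^\gamma)$.

For $E,F\in\Db(\tails A)$, put
\[ h_{E,F}(m)=\sum_{k=0}^m\ \sum_{j\in\ZZ}\dim\Hom(\bS^kE,F[j]).\]
Let $N$ be a module representing the sum of the cohomology objects of $F$. By (F1) and (F2),
$h_{G,F}(m)-\dim N_{<(m+1)\ell}$ is constant for large $m$. Thus
\begin{equation}\label{eq.small}
F\text{ is small}\quad\Longleftrightarrow\quad h_{G,F}=o(h_{G,G}).
\end{equation}

In each variable, $h$ is invariant under shifts, additive on direct sums, and subadditive on
triangles. If $G'$ is another thick generator, then $h_{G,F}$ and $h_{G',F}$ are therefore
bounded by constant multiples of one another, and so are $h_{G,G}$ and $h_{G',G'}$. So
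\eqref{eq.small} holds for every thick generator. Equivalences commute with Serre functors
and preserve thick generators, and hence they preserve small objects.

By Theorem \ref{thm.miyachi}, the quotient of $\Db(\tails A)$ by the small objects is
$\Db(\grmod Q)$, where $Q$ is the graded quotient division ring of $A$. Every indecomposable
object of this category has the form $Q(i)[j]$, and its endomorphism ring is $Q_0(A)$. The
last statement follows.
\end{proof}

\section{Spherical points}
\label{sec.spherical}

We now turn to the second part of Question \ref{q.main}. Let $A$ be a quantum polynomial
algebra of dimension four. An object $S$ of $\Db(\tails A)$ is {\sf spherical} if
$\bS S\cong S[3]$ and $\Ext^i(S,S)$ is $\kk$ for $i=0,3$ and zero otherwise. By (F3), the
results of Seidel and Thomas \cite[Section 2]{ST} apply. They associate to a spherical object
$S$ an autoequivalence $T_S$, with triangles
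\begin{equation}\label{eq.twist}
\RHom(S,F)\otimes S\longrightarrow F\longrightarrow T_S(F)\longrightarrow .
\end{equation}
One has $T_S(S)\cong S[-2]$. If $S'$ is spherical and {\sf orthogonal} to $S$, meaning that all Ext
groups between them vanish, then $T_S(S')\cong S'$ and $T_ST_{S'}\cong T_{S'}T_S$.

\begin{lemma}\label{lem.spherical}
Let $S=\pi N$ be a simple object such that $\dim N_i$ is constant for $i\gg0$. If
$\Ext^1(S,S)=0$, then $S$ is spherical.
\end{lemma}

\begin{proof}
We have $\End(S)=\kk$ by (F1), and $\Ext^i(S,S)=0$ for $i>3$ by (F2). Take a minimal free
resolution of $N_{\geq m}$ for large $m$. Its terms are sums of modules $A(-i)$ with $i\geq m$.
The alternating sum of their ranks is zero, because the Hilbert series of $N_{\geq m}$ has a simple
pole at $1$ while that of $A$ has a pole of order four. By (F1), the Euler characteristic
$\chi(\pi A(-i),S)=\dim N_i$ is the same for all $i\geq m$. Hence
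\[ 0=\chi(S,S)=1+\dim\Ext^2(S,S)-\dim\Ext^3(S,S).\]
By (F2), $\Ext^3(S,S)$ is dual to $\Hom(S,\omega S)$. This space has dimension at most one, as $S$
and $\omega S$ are simple. We conclude that $\Ext^2(S,S)=0$, $\Ext^3(S,S)=\kk$, and
$\omega S\cong S$.
\end{proof}

\begin{lemma}\label{lem.nonstandard}
Let $\{S_m\}$ be a family of pairwise orthogonal, small, spherical objects lying in $\tails A$.
Then the $T_{S_m}$ form a basis of a free abelian group of autoequivalences in which only
the identity is standard.
\end{lemma}

\begin{proof}
The twists commute. Suppose that a finite product $\Phi=\prod T_{S_m}^{a_m}$ is standard, so
that it carries $\tails A$ to $(\tails A)[j]$ for some $j$. By \eqref{eq.twist}, $\Phi(\pi A)$ is
isomorphic to $\pi A$ modulo small objects, so $j=0$. Since $\Phi(S_m)\cong S_m[-2a_m]$, every
$a_m$ is zero.
\end{proof}

\subsection{Four-dimensional Sklyanin algebras}

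Let $A$ be a four-dimensional Sklyanin algebra and let $\mathfrak a=(x_1,x_2,x_3)$. Then
$N=A/\mathfrak a=\kk[x_0]$ is one of the four isolated point modules found by Smith and
Stafford \cite{SS}.

\begin{theorem}\label{thm.sklyanin}
The object $S=\pi N$ is spherical, and no nonzero power of $T_S$ is standard.
\end{theorem}

\begin{proof}
The object $S$ is simple and small. By Lemmas \ref{lem.spherical} and \ref{lem.nonstandard}, it
suffices to show that $\Ext^1(S,S)=0$. Subtracting the two relations with index $i$ shows that
$x_ix_0\in\mathfrak a^2$ for $i=1,2,3$. Hence $\mathfrak aA_{\geq1}\subseteq\mathfrak a^2$.

A self-extension of $S$ is represented, for some large $m$, by an exact sequence
\[ 0\to N_{\geq m}\to E\to N_{\geq m}\to0\]
in $\grmod A$. Here $E\mathfrak a$ lies in the submodule $N_{\geq m}$, and
$E\mathfrak aA_{\geq1}\subseteq E\mathfrak a^2=0$. Since $x_0$ acts injectively on $N$, we get
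$E\mathfrak a=0$. The sequence is therefore a sequence of graded $\kk[x_0]$-modules. Its last
term is free, so it splits.
\end{proof}

\subsection{The homogenized enveloping algebra of \texorpdfstring{$\mathfrak{sl}_2$}{sl2}}

Let $A$ be the homogenized enveloping algebra, so that $A[z^{-1}]=U(\mathfrak{sl}_2)[z^{\pm1}]$.
For $m\geq0$, let $V_m$ be the simple $\mathfrak{sl}_2$-module of dimension $m+1$, and let $N_m$ be
the graded $A$-module $V_m\otimes\kk[z]$.

\begin{theorem}\label{thm.sl2}
The objects $\pi N_m$ are spherical and pairwise orthogonal. Their twists generate a free abelian
group of infinite rank in which only the identity is standard.
\end{theorem}

\begin{proof}
In large degrees, a graded submodule of $N_m$ agrees with $V\otimes\kk[z]$ for a submodule $V$ of
$V_m$. So $\pi N_m$ is simple, and it is clearly small. Let $E$ be a module representing a
self-extension of $\pi N_m$. Then $z$ acts bijectively on $E$ in large degrees, so $E$ agrees
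there with $E[z^{-1}]$. The latter is determined by its degree zero part, which is a
self-extension of $V_m$ and splits by Weyl's theorem. Thus $\pi N_m$ is spherical by Lemma
\ref{lem.spherical}.

The central element $h^2+2ef+2fe-m(m+2)z^2$ annihilates $N_m$ and acts invertibly on
$\pi N_{m'}$ for $m'\neq m$. As in the proof of Lemma \ref{lem.schur}(3), these objects are
orthogonal. The result now follows from Lemma \ref{lem.nonstandard}.
\end{proof}

\end{document}
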